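\documentclass[fleqn,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\allowdisplaybreaks

\title{On the classification of extended Calogero--Bogoyavlenskii--Schiff
equations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the extensions of the Calogero--Bogoyavlenskii--Schiff (CBS)
equation that pass the Painlev\'e test, allowing any number of independent
variables, arbitrary analytic coefficients, and arbitrary polynomial terms of
lower weight. Each is point-equivalent either to a CBS equation built from two
vector fields or, near a generic point, to the Boiti--Leon--Manna--Pempinelli,
Ito, or Hirota--Satsuma equation. For the first family we find a complete
contact invariant, the exact number of removable variables, and a necessary
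and sufficient condition for equivalence to the classical CBS equation.
With constant coefficients, at most three variables are essential.
With time-dependent coefficients, any number can be.
\end{abstract}

\section{Introduction}

A recent note by Singh \cite{Singh} shows that the three extended
Calogero--Bogoyavlenskii--Schiff (CBS) models proposed in \cite{WAE} are, for
generic parameter values, the classical equation
\begin{equation}\label{CBS}
 u_{xt}+u_{xxxy}+4u_xu_{xy}+2u_yu_{xx}=0
\end{equation}
in other coordinates. (The dependent variable of \cite{Singh} is $4u$.)
In the four-variable model one of the new coordinates is a spectator, meaning
that no derivative is taken with respect to it. The proof consists of explicit
affine maps. It leaves open whether other added terms, or variable
coefficients, could produce a new integrable equation or a true increase in
dimension.

We settle this question, with the Weiss--Tabor--Carnevale test \cite{WTC} as
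the criterion of integrability, for the class
\begin{equation}\label{class}
 E:=Au_{xxx}+u_x\,Bu_x+u_{xx}\,Cu+F=0 .
\end{equation}
The independent variables are $x$ and $\mathbf y=(y_1,\dots,y_n)$, $n\geq1$.
The symbols $A,B,C$ denote vector fields such that, at every point, $A$ is not
parallel to $\partial_x$ and $B+C\neq0$. We give a derivative of $u$ of order
$j\geq0$ the weight $j+1$, so the first three terms have weight five. The term
$F$ is an arbitrary differential polynomial of weight at most four. All
coefficients are arbitrary analytic functions of $(x,\mathbf y)$, and we work
locally over $\mathbb C$.

Several small subclasses have been tested before. Clarkson and Mansfield
\cite{CM} found two admissible ratios of the nonlinear coefficients in a
two-variable equation with constant coefficients. Yu, Toda, Sasa, and Fukuyama
\cite{YTSF} observed that adding $u_{zz}$ to \eqref{CBS} violates the test.
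The closest work is that of Kobayashi and Toda \cite{KT}. They considered
\eqref{class} in three variables, with $A,B,C$ parallel to $\partial_y$ and $F$
made of $u_{xt},u_{xy},u_{xx},u_x$, and a free term. They listed two families
that pass the test and mapped a subfamily to \eqref{CBS}. For related
bilinear equations see \cite{GRH}, and also Sakovich \cite{Sak}, who showed
that a certain four-variable family passes the test only when it reduces to
three variables.

Call a vector field \emph{transverse} if it has no $\partial_x$ component, and
write $y=y_1$. We prove three statements.

\paragraph{Theorem A (classification).}
\emph{Equation \eqref{class} passes the test if and only if, near each point,
a point transformation of the form \eqref{group} below maps it to one of}
\begin{align}
 &Tu_x+Yu_{xxx}+4u_x\,Yu_x+2u_{xx}\,Yu=m,\label{I}\\
 &u_{xxxy}+3(u_xu_y)_x+(Zu)_y=0.\label{II}
\end{align}
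\emph{Here $m=m(\mathbf y)$, and $T,Y,Z$ are transverse fields independent of
$x$. The only restrictions are that $Y\neq0$ and that $[\partial_y,Z]$ is
parallel to $\partial_y$. Near a generic point, $Z$ can be taken to be
$\partial_{y_2}$, $\partial_y$, or $0$.}

\medskip
These three choices of $Z$ give the Boiti--Leon--Manna--Pempinelli (BLMP)
equation \cite{BLMP}, the Ito equation \cite{Ito}, and, up to an affine
background, the Hirota--Satsuma equation \cite{HS}.

\paragraph{Theorem B (equivalence).}
\emph{No equation \eqref{I} is contact-equivalent to an equation \eqref{II}.
Two equations \eqref{I} are contact-equivalent if and only if they are
point-equivalent. This happens if and only if their spectral fields}
\begin{equation}\label{D}
 \mathcal D=T+4\lambda Y+m\,\partial_\lambda
\end{equation}
\emph{agree, up to a nonzero factor depending on $\mathbf y$, after a change
of variables $\tilde{\mathbf y}=\Phi(\mathbf y)$,
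$\lambda=r(\mathbf y)^2\tilde\lambda+\kappa(\mathbf y)$.}

\medskip
The \emph{essential dimension} of an equation is the least number of
non-spectator variables attainable near a generic point by a contact
transformation and multiplication by a nonvanishing function. Spectators may
still occur in the coefficients.

\paragraph{Theorem C (dimension).}
\emph{The essential dimension of \eqref{I} is $1+\varrho$, where $\varrho$ is
the generic rank of the distribution spanned by $T$, $Y$, and all their
iterated brackets. That of \eqref{II} is $3$ if $Z$ is not parallel to
$\partial_y$, and $2$ otherwise.}

\medskip
We do not claim that the equations \eqref{I} are new. Equations of this kind
with several transverse variables and nonconstant coefficients go back to
Calogero and Degasperis \cite{Cal,CD76,CD78}. The three-variable members occur
in \cite{KT}, and related variable-coefficient models occur in
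\cite{CGP,Waz}. Our contribution is the completeness of the list, the solution
of the equivalence problem, and the exact dimension count.

Sections~\ref{sec:comp}--\ref{sec:linear} prove Theorem~A, and
Section~\ref{sec:equiv} proves Theorems~B and~C. Section~\ref{sec:cons}
derives a criterion for equivalence to \eqref{CBS} and returns to the models
of \cite{WAE}.

\section{Compatibility conditions of the general equation}\label{sec:comp}

A prime denotes the transverse part of a vector field, and $V_x$ denotes
$[\partial_x,V]$.

\subsection{The test and its invariance}

The class \eqref{class} is preserved by the invertible transformations
\begin{equation}\label{group}
 \tilde x=X(x,\mathbf y),\qquad \tilde{\mathbf y}=\Phi(\mathbf y),\qquad
 u=\rho(x,\mathbf y)\tilde u+k(x,\mathbf y),
\end{equation}
combined with multiplication of $E$ by a nonvanishing function of
$(x,\mathbf y)$.

Let $\xi=x-\phi(\mathbf y)$, and suppose that $A\xi\neq0$ and $(B+C)\xi\neq0$
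on $\Sigma=\{\xi=0\}$. Substituting $u=\sum_{j\geq0}u_j(\mathbf y)\xi^{j-1}$
with $u_0\neq0$ gives $u_0=12A\xi/(B+C)\xi$. For $j\geq1$, the function $u_j$
enters the coefficient of $\xi^{j-5}$ with the factor
$(j+1)(j-1)(j-4)(j-6)A\xi$. The equation \emph{passes the test} if the
compatibility conditions at $j=1,4,6$ hold for all $\phi$, $u_1$, and $u_4$.

Equivalently, any series with a simple pole on $\Sigma$ that satisfies
$E=O(\xi^i)$, $i\geq-4$, can be corrected by a term $O(\xi^{i+4})$ so that
$E=O(\xi^{i+1})$. This formulation is invariant under \eqref{group}.
We may therefore normalize the equation at any stage and apply the conditions
again. Until the end of Section~\ref{sec:linear} we assume that \eqref{class}
passes the test.

\subsection{Dominant terms: the two branches}

Write $u_0=U(x,\mathbf y,d\phi)$ on $\Sigma$. In the condition at $j=1$,
second derivatives of $\phi$ occur only in $(-6A'+u_0B'+2u_0C')u_0$. Hence the
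symmetric product of the vectors $-6A'+U(B'+2C')$ and
$(\partial U/\partial\phi_{y_i})_i$ is zero. If $U$ depended on $d\phi$ at some
point, the first vector would vanish for infinitely many values of $U$, forcing
$A'=0$. Thus $U=U(x,\mathbf y)$. Rescaling $u$ gives $u_0=2$ and $B+C=6A$.
With $A=a\partial_x+A'$, the terms of weight five are now
\begin{equation}\label{dominant}
 aK+A'u_{xxx}+u_xB'u_x+u_{xx}C'u,\qquad K=u_{xxxx}+6u_xu_{xx}.
\end{equation}

The \emph{shear} $x\mapsto x-\phi(\mathbf y)$ moves $\Sigma$ to $x=0$ and
replaces $a$ by $a-A'\phi$. It therefore suffices to compute at $x=0$, with
$a\neq0$, and to apply the result after every shear. Put
\[
 u=\frac2x+w+p_0x+\frac{p_1}2x^2+\frac{p_2}3x^3+\frac{p_3}4x^4+\cdots,
\]
where $w$ and $p_2$ are the free functions. Then
\[
 K=24p_0x^{-3}+12p_1x^{-2}+6(p_0p_1-p_3)+(6p_1^2+12p_0p_2)x+\cdots.
\]
Subtract from $E$ the expression \eqref{dominant} with its coefficients
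evaluated at $x=0$, and expand the remainder as
$\Delta=\sum_{j\geq-4}\Delta_jx^j$. The powers $x^{-4},\dots,x$ give
$\Delta_{-4}=0$ and
\begin{equation}\label{rec}
\begin{aligned}
 &24ap_0+4C'w+\Delta_{-3}=0,\\
 &12ap_1+2(2C'-B')p_0+\Delta_{-2}=0,\\
 &2(C'-B')p_1+\Delta_{-1}=0,\\
 &-6ap_3+\tfrac53(C'-B')p_2+p_0B'p_0+\Delta_0-\tfrac14p_1\Delta_{-3}=0,\\
 &6ap_1^2+(2C'-B')p_3+B'(p_0p_1)+p_1C'p_0+\Delta_1-\tfrac12p_2\Delta_{-3}=0.
\end{aligned}
\end{equation}
The first line has been used to simplify the last two. Here and below,
coefficients in such relations are evaluated on $\Sigma$.

All these quantities are differential polynomials in $w$ and $p_2$. Give $w$
weight $1$ and $p_2$ weight $4$, and let each differentiation add $1$. A
monomial of weight $i$ in $u$, multiplied by $x^{i'}$, contributes terms of
weight at most $j+i-i'$ to the coefficient of $x^j$. By induction, $p_j$ has
weight at most $j+2$ and $\Delta_j$ has weight at most $j+4$. Terms of
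different weights must cancel separately. At the highest weight, the
coefficients behave as constants and vector fields commute.

The weight-six part of the last line of \eqref{rec} depends on $p_2$ only
through $\frac5{18a}(2C'-B')(C'-B')p_2$. One factor therefore vanishes at each
point, and by analyticity one of them vanishes identically. With $Y=A'$, the
dominant part becomes $aK+\Omega(Y)$, where
\[
 \Omega(Y)=Yu_{xxx}+(6-\varepsilon)u_xYu_x+\varepsilon u_{xx}Yu,
 \qquad \varepsilon\in\{2,3\}.
\]
Introduce the operators $\delta\chi=-\frac{\varepsilon}{6a}Y\chi$ and
$\bar\delta\chi=-\frac\varepsilon6Y(\chi/a)$ on $\Sigma$, and put
\[
 \Lambda=\Delta_1-\tfrac12p_1\Delta_{-2}-\tfrac12p_2\Delta_{-3},\qquad
 \Theta=\Delta_0-\tfrac12p_0\Delta_{-2}-\tfrac14p_1\Delta_{-3}.
\]
The symbol $\equiv$ means equality at the highest weight allowed for the
quantity concerned. In both branches $p_0\equiv\delta w$ and
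$\bar\delta\equiv\delta$.

\paragraph{Case $\varepsilon=2$.}
Here $p_1=-\Delta_{-2}/(12a)$, and the conditions at $j=4,6$ are exactly
\begin{equation}\label{c2}
 \Delta_{-1}=\bar\delta\Delta_{-2},\qquad
 \Lambda+p_0\Delta_{-1}+\tfrac32\Delta_{-2}\,\delta p_0=0 .
\end{equation}
Moreover, $p_1\equiv0$ and $p_3\equiv\frac53\delta p_2-2p_0\,\delta p_0$.

\paragraph{Case $\varepsilon=3$.}
Here $6a(p_3+p_0p_1)=\Theta$, and the conditions are exactly
\begin{equation}\label{c3}
 \Delta_{-1}=0,\qquad \Lambda=\bar\delta\Theta .
\end{equation}
Moreover, $p_1\equiv\delta p_0$ and $p_3\equiv-p_0p_1$.

\section{Removal of the nonlinear lower-weight terms}\label{sec:nonlinear}

\subsection{Terms of weight four}\label{sec:four}

Renumbering the $y_i$ and dividing $E$ by a function, we arrange $Yy_1=1$.
Then $Y_x$ vanishes whenever it is parallel to $Y$. After a preliminary shear
we have $a\neq0$, so the conditions apply on every hypersurface
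$x=\text{const}$. The highest-weight part of $\Delta_j$ comes from
$F_4+xa_xK+x\Omega(Y_x)$, where $F_4$ is the weight-four part of $F$.

Write the quartic and cubic terms of $F_4$ as $e_4u^4+u^2Wu$, with $W$ a vector
field. The coefficient of $w^3$ in the condition at $j=4$ is $8e_4$, so
$e_4=0$. At $j=6$, the product $wp_2$ arises only in
$\Delta_1-\frac12p_2\Delta_{-3}$, and only from $uu_{xx}$ and $u^2u_x$. These
contribute $2-2=0$ and $\frac83+4\neq0$, respectively. Hence the $\partial_x$
component of $W$ vanishes. It does so after every shear, so $W=0$.

The condition $\Delta_{-4}=0$, imposed after every shear, excludes purely
transverse third derivatives and gives
\begin{gather*}
 F_4=Pu_x+S(du,du)+uRu+V_1u_{xx}+u_xV_2u+uV_3u_x+bJ+cI,\\
 J=u_{xxx}+3u_x^2,\qquad I=u_{xxx}+u_x^2+uu_{xx},\\
 3P=S+2R,\qquad 3V_1=V_2+2V_3 .
\end{gather*}
The $V_i$ are transverse fields. The objects $P,R,S$ are transverse symmetric
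two-tensors, with $P$ and $R$ acting as second-order operators. The
contributions to $\Delta$ are listed below. The contribution to $\Delta_{-3}$
is $4w$ for $I$ and zero for the other rows.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|llll}
 &\Delta_{-2}&\Delta_{-1}&\Delta_0&\Delta_1\\ \hline
 Pu_x&0&0&Pp_0&Pp_1\\
 S(du,du)&0&0&S(dw,dw)&2S(dw,dp_0)\\
 uRu&0&2Rw&wRw+2Rp_0&p_0Rw+wRp_0+Rp_1\\
 Vu_{xx}&0&0&Vp_1&2Vp_2\\
 u_xVu&-2Vw&-2Vp_0&p_0Vw-Vp_1&p_1Vw+p_0Vp_0-\frac23Vp_2\\
 uVu_x&0&2Vp_0&wVp_0+2Vp_1&p_0Vp_0+wVp_1+2Vp_2\\
 J&-12p_0&-12p_1&3p_0^2-10p_2&6(p_0p_1-p_3)\\
 I&0&0&p_0^2+wp_1+\frac{10}3p_2&3p_0p_1+2wp_2+9p_3\\
 xK&24p_0&12p_1&0&6(p_0p_1-p_3)\\
 x\Omega(V)&4\varepsilon Vw&6(\varepsilon-2)Vp_0&4(\varepsilon-3)Vp_1&
 \frac{10}3(\varepsilon-3)Vp_2+(6-\varepsilon)p_0Vp_0+\varepsilon p_1Vw
\end{array}
\]}
At a given point, $dw$ and $dp_0$ can be prescribed independently. Also, when
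$R=0$, a shear leaves $S$ and $V_3$ unchanged and replaces $V_2$ by
$V_2-2S(d\phi,\cdot)$.

\paragraph{Case $\varepsilon=2$.}
The table gives
\begin{align*}
 \Delta_{-2}&\equiv\bigl(8Y_x-2V_2+12(2a_x-b)\delta\bigr)w,\qquad
 \Delta_{-1}\equiv2Rw+2(V_3-V_2)p_0,\\
 \Lambda&\equiv\tfrac{10}3(V_3-Y_x)p_2+3(3c-2a_x-2b)p_3+wRp_0+p_0Rw\\
 &\qquad+2S(dw,dp_0)+p_0(V_2+V_3+4Y_x)p_0 .
\end{align*}
The second condition in \eqref{c2} contains an undifferentiated $w$ only in
$wRp_0$, so $R=0$. The first condition then says
$\Delta_{-2}\equiv2(V_3-V_2)w$. Together with the $p_2$ terms of the second,
it yields
\begin{equation}\label{v2}
 V_3=4Y_x+6(2a_x-b)\delta,\qquad V_3=Y_x-\tfrac32(3c-2a_x-2b)\delta .
\end{equation}
Thus $Y_x$ is parallel to $Y$, so $Y_x=0$ and $V_3=v_3Y$. What remains of the
second condition is
\[
 2S(dw,dp_0)+(\delta w)(10V_3-V_2)p_0-3(V_2w)\,\delta p_0=0 .
\]
Since $S$ is symmetric, $V_2=v_2Y$ and $S=s_0Y\otimes Y$, with
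$3as_0+2v_2-5v_3=0$. A shear changes the left side of this relation by
$-7s_0Y\phi$. Therefore $S=P=0$ and $2V_2=5V_3$.

\paragraph{Case $\varepsilon=3$.}
The first condition in \eqref{c3} gives
\begin{equation}\label{R3}
 R=\delta\bigl(V_2-V_3-3Y_x-6(a_x-b)\delta\bigr),
\end{equation}
and the table gives
\begin{align*}
 \Lambda-\bar\delta\Theta\equiv{}&\tfrac{10}3\bigl(V_3+(3b-c)\delta\bigr)p_2
 -\bigl(R-\tfrac23\delta(V_2-4V_3)\bigr)p_1\\
 &+p_0(9Y_x-V_2)p_0+3p_1Y_xw+8(3a_x-c)p_0p_1 .
\end{align*}
The $p_2$ terms, the terms linear in $w$, and the terms quadratic in $w$ vanish
separately. Choosing $dw$ with $\delta w=0$ in the quadratic terms shows that
$Y_x$ is parallel to $Y$, so $Y_x=0$. Hence
\begin{equation}\label{v3}
 V_2=8(3a_x-c)\delta,\qquad V_3=(c-3b)\delta,\qquad
 R=\tfrac23\delta(V_2-4V_3).
\end{equation}
Inserting the first two relations into \eqref{R3} gives
$R=\frac34\delta(V_2-4V_3)$. Thus $R=0$ and $V_2=4V_3$. The last equality holds
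after every shear, so $S=P=0$.

\medskip
In both cases $V_3=v_3Y$. Apply $\tilde x=X(x,\mathbf y)$, $u=X_x\tilde u$,
which preserves the normalization $B+C=6A$. Since
$u_x=X_x^2\tilde u_{\tilde x}+X_{xx}\tilde u$, the coefficient of
$\tilde u\,Y\tilde u_{\tilde x}$ becomes
$X_x^2\bigl((6-\varepsilon)X_{xx}+v_3X_x\bigr)$. Solving a linear ordinary
differential equation makes it zero. The preceding conclusions apply to the
new equation, so $V_1=V_2=V_3=0$. Relations \eqref{v2} and \eqref{v3} then give
$b=(4-\varepsilon)a_x$ and $c=\varepsilon a_x$.

Since $Y_x=0$, we may choose the transverse coordinates so that
$Y=\partial_y$. The equation now reads
\begin{equation}\label{stage}
 aK+a_xM+\Omega(\partial_y)+uWu+e_3u^3+e_2u^2+Lu+f=0 .
\end{equation}
Here $M=(4-\varepsilon)J+\varepsilon I$, $W$ is a new vector field, $L$ is a
linear operator of order at most two, and $f=f(x,\mathbf y)$.

\subsection{Terms of weights three and two}

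Under $\tilde x=r(\mathbf y)x+s(\mathbf y)$, $u=r\tilde u$, the expression
$\Omega$ becomes $r^4\bigl(\Omega+\tilde x_yK+(r_y/r)M\bigr)$. The form
\eqref{stage} is therefore preserved, with
\begin{equation}\label{affine}
 \tilde a=ra+\tilde x_y,\qquad \tilde a_{\tilde x}=a_x+r_y/r,\qquad
 \tilde W=r^{-2}W .
\end{equation}
Given $\Sigma$, take $\tilde x=r\xi$ with $r_y=-r\,a_x|_\Sigma$, and drop the
tildes. Then $a_x=0$ on $\Sigma$, and $\Delta_j$ has weight at most $j+3$. Its
part of this weight comes from $uWu+e_3u^3+Lu$ and from
$a_{xx}(\frac12x^2K+xM)$. By the table, the factor multiplying $a_{xx}$ has the
expansion
\begin{align*}
 &4\varepsilon w\,x^{-2}+12(\varepsilon-3)p_0\,x^{-1}+(12\varepsilon-42)p_1\\
 &\qquad+\bigl((12-2\varepsilon)p_0^2+\varepsilon wp_1
 +\tfrac{40}3(\varepsilon-3)p_2\bigr)x+\cdots .
\end{align*}

The coefficient of $w^2$ at $j=4$ is $6e_3$, so $e_3=0$. The terms $uu_x$ and
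$u_{xx}$ contribute $\frac43+2$ and $2-2$, respectively, to the coefficient of
$p_2$ in $\Lambda$. The condition at $j=6$ thus gives
$W\xi=4(3-\varepsilon)a_{xx}$. By \eqref{affine}, both sides scale by $1/r$, so
this holds in the coordinates of \eqref{stage} for every $\phi$. Hence
$W=4(3-\varepsilon)a_{xx}\partial_x$.

For $\varepsilon=2$, we have $uu_x=-4x^{-3}-2wx^{-2}+O(1)$. It follows that
$\Delta_{-2}\equiv0$ and $\Delta_{-1}\equiv-12a_{xx}p_0$. For $\varepsilon=3$,
we have $W=0$, and the quadratic terms of weight four in
$\Lambda-\bar\delta\Theta$ are $a_{xx}(12p_0^2+3wp_1)$. In either case
$a_{xx}=0$ and $W=0$.

Since $a$ is affine in $x$, we can choose $r$ and $s$ in \eqref{affine} so that
$\tilde a=0$. After any shear we then have $\Delta=e_2u^2+Lu+f$. The
coefficient $\Delta_{-2}$ is free of $w$, while $\Delta_{-1}$ contains $w$ only
in $4e_2w$. Thus $e_2=0$, and the equation has been reduced to
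\begin{equation}\label{linear}
 \Omega(\partial_y)+Lu+f=0 .
\end{equation}

\section{The linear terms and the two normal forms}\label{sec:linear}

Write $Lu=gu_{xx}+Tu_x+hu_x+\mathcal Qu+lu$. Here $T$ is a transverse field,
and $\mathcal Q$ is a transverse operator of order at most two, with
$\mathcal Q1=0$ and second-order symbol $Q$. After the shear by $\phi$,
\begin{gather*}
 Lu=qu_{\xi\xi}+(G+\sigma)u_\xi+(\mathcal Q+l)u,\\
 q=g-T\phi+Q(d\phi,d\phi),\qquad G=T-2Q(d\phi,\cdot),\qquad
 \sigma=h-\mathcal Q\phi .
\end{gather*}
Now $a=-\phi_y$ and $\Delta=Lu+f$. Without any truncation by weight,
\begin{equation}\label{Delta}
\begin{aligned}
 \Delta_{-3}&=4q,\qquad \Delta_{-2}=4q_x-2\sigma,\qquad
 \Delta_{-1}=2(q_{xx}-\sigma_x+l),\\
 \Theta&=(G+2\sigma-2q_x)p_0+(\mathcal Q+l)w+f_0,\\
 \Lambda&=(G+2\sigma-q_x)p_1+(G_x+\sigma_x+\mathcal Q+l)p_0
 +(\mathcal Q_x+l_x)w+f_1,
\end{aligned}
\end{equation}
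where $f_j$ is the coefficient of $\xi^j$ in
$4q\xi^{-3}-2\sigma\xi^{-2}+2l\xi^{-1}+f$. The condition $\Delta_{-4}=0$ holds
automatically. In the compatibility conditions, transverse operators
differentiate along $\Sigma$.

\subsection{First branch: CBS equations with two vector fields}

Let $\varepsilon=2$. Then $p_1=(2q_x-\sigma)/(6\phi_y)$, and the first
condition in \eqref{c2} is $\Delta_{-1}=4\partial_yp_1$. Its terms with third
derivatives of $\phi$ give $Q=0$. Its terms with second derivatives then show
that $p_1$ does not depend on $d\phi$. Thus $p_1$ is the restriction to
$\Sigma$ of a fixed function $\pi(x,\mathbf y)$.

The shift $u=\tilde u+k$ with $k_{xx}=\pi$ preserves the form \eqref{linear}
and makes $p_1=0$. Hence $\Delta_{-2}=\Delta_{-1}=0$ for all $\phi$, which
means
\[
 h=2g_x,\qquad \mathcal Q=2T_x,\qquad T_{xx}=0,\qquad l=g_{xx}.
\]
The second condition in \eqref{c2} becomes
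\[
 3(T_x+g_{xx})p_0+g_{xxx}w+f_1=0 .
\]
Since $p_0$ is an arbitrary function, this gives $T_x=0$ and $g_{xx}=0$, and
then $f_1=f_x=0$. Finally, a shift by a function $k$ that is affine in $x$ and
satisfies $2k_y=-g$ removes $gu_{xx}+2g_xu_x$. The result is \eqref{I} with
$Y=\partial_y$.

Conversely, rectify $Y$ in any equation \eqref{I}. Then \eqref{Delta} gives
$\Delta_{-2}=\Delta_{-1}=p_1=\Lambda=0$, so \eqref{c2} holds. In particular,
the test imposes no condition on $[T,Y]$.

\subsection{Second branch: the BLMP, Ito, and Hirota--Satsuma equations}

Let $\varepsilon=3$. Then $\delta=(2\phi_y)^{-1}\partial_y$,
$\bar\delta=\phi_y\circ\delta\circ\phi_y^{-1}$, and
\[
 p_0=\delta w+\frac q{6\phi_y},\qquad
 p_1=\delta p_0+\frac{2q_x-\sigma}{6\phi_y}.
\]
The condition $\Delta_{-1}=0$ holds for all $\phi$ exactly when
\begin{equation}\label{res4}
 Q_x=0,\qquad \mathcal Q_x=T_{xx},\qquad l=h_x-g_{xx}.
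\end{equation}
The second condition in \eqref{c3} is affine in $w$, and we treat its two
parts in turn.

\paragraph{The part linear in $w$.}
With $\mathcal P=(G+2\sigma-2q_x)\delta+\mathcal Q+l$, this part is the
operator identity
\begin{equation}\label{op}
 \phi_y[\delta,\phi_y^{-1}\mathcal P]
 =(q_x\delta+T_x+\sigma_x)\delta+\mathcal Q_x+l_x .
\end{equation}
Apply it to a function $z(\mathbf y)$ with $z_y=0$. The coefficient of
$\phi_{yy}$ gives $(\mathcal Q+l)z=0$. Hence $l=0$ and
$\mathcal Q=(Z+v)\partial_y$, where $v$ is a function and $Z$ is a transverse
field. By \eqref{res4}, $Z_x=0$.

Put $\theta=Z\phi$ and $Z_0=Z-2\theta\delta$, so that $Z_0\phi=0$. Then
$\mathcal P=(T+\phi_yZ_0+2h-2q_x)\delta$. Cancelling $\delta$ on the right in
\eqref{op} leaves
\begin{equation}\label{op2}
 \phi_y\bigl[\delta,\;Z_0+\phi_y^{-1}(T+2h-2q_x)\bigr]
 =q_x\delta+T_x+h_x+\phi_yv_x .
\end{equation}
Applied to $z$, the vector-field part of \eqref{op2} gives
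$\frac12\partial_y(Tz/\phi_y+Zz)=T_xz$. Hence $Tz=0$ and $(Zz)_y=0$. In other
words, $T=\tau\partial_y$ and $[\partial_y,Z]$ is parallel to $\partial_y$.
Applied to $\phi$, the same part gives $\tau_y=g_x$.

We can therefore solve $3k_x=-\tau$, $3k_y=-g$. The shift $u=\tilde u+k$ then
makes $g=0$ and $T=0$. Now $q_x=0$, and \eqref{res4} gives $h_x=v_x=0$.
The field $[\delta,Z_0]$ is parallel to $\partial_y$ and annihilates $\phi$, so
it is zero. Thus \eqref{op2} reduces to $\partial_y(h/\phi_y)=0$, that is, to
$h=0$.

\paragraph{The part free of $w$.}
Redefining $v$, we write $\mathcal Q=\partial_y\circ Z+v\partial_y$. For $w=0$,
\[
 p_0=\tfrac16\theta,\qquad p_1=\tfrac16(3\delta\theta+v),\qquad
 G+2\sigma=-\phi_y\Gamma,
\]
where $\Gamma\chi=Z_0\chi+4\delta(\theta\chi)+2v\chi$. Therefore
\[
 \frac{\Lambda-\bar\delta\Theta}{\phi_y}
 =\delta\Gamma p_0-\Gamma p_1+2\delta Zp_0+2v\,\delta p_0
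 +\frac{f_x}{\phi_y}-\delta\Bigl(\frac f{\phi_y}\Bigr).
\]
The terms $Z_0\delta\theta$ occur with coefficient $\frac16(1-3+2)=0$, and the
terms $\delta^2(\theta^2)$ with coefficient $\frac16(4-6+2)=0$. The condition
that remains is
\[
 v\,\delta\theta+\tfrac16(Zv+2v^2)+\delta(f/\phi_y)-f_x/\phi_y=0 .
\]
Its terms with second derivatives of $\phi$ give $\phi_y^2\,vZ=f\partial_y$ for
all values of $\phi_y$. Thus $f=0$ and $vZ=0$. Then $Zv+2v^2=0$ forces $v=0$,
and we obtain \eqref{II}. The same calculation shows that every equation
\eqref{II} satisfies \eqref{c3}.

It remains to normalize $Z$. Equation \eqref{II} is linear in the field
$\partial_y$, so this field may be multiplied by any nonvanishing function of
$\mathbf y$. If $Z$ is independent of $\partial_y$, it projects to a nonzero
field on the space of $(y_2,\dots,y_n)$. Rectifying the projection and
replacing $y$ by a first integral of $Z$ gives $Z=\partial_{y_2}$. If $Z$ is a
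nonzero multiple of $\partial_y$, we replace $y$ by a solution of
$Z\tilde y=1$. This completes the proof of Theorem~A.

The normal forms have no further polar branch, since $u_xu_{xx}$ would be the
only dominant term at a pole of higher order.

\section{Equivalence of the normal forms and their spectator coordinates}
\label{sec:equiv}

Suppose a contact transformation maps $E=0$ to $\tilde E=0$, so that it pulls
$\tilde E$ back to $\mu E$ with $\mu\neq0$. Along a generic solution $u$ it
induces a change of independent variables. Differentiating
$\tilde E=\mu E$ with respect to a variation of $u$ gives the standard relation
\begin{equation}\label{lin}
 \tilde\ell\circ\nu_0=\mu\,\ell
\end{equation}
between the linearized operators. Here $\nu_0\neq0$ is the factor by which the
contact form is multiplied.

\subsection{Form of the contact transformations}

Let both equations belong to \eqref{class}. After a transformation
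\eqref{group}, we may assume $\tilde A\tilde x=0$. The principal symbol of
$\ell$ is the product of the cube of the symbol of $\partial_x$ and the symbol
of $A$. By \eqref{lin}, both directions are preserved. Hence the total
derivatives of $\tilde y_i$ along $\partial_x$, and of $\tilde x$ along $A$,
vanish on generic solutions.

By the Cauchy--Kovalevskaya theorem, every 3-jet is the jet of a solution, so
these total derivatives vanish identically. Splitting with respect to second
and then first derivatives of $u$ gives $\tilde{\mathbf y}=\Phi(\mathbf y)$ and
$\tilde x=X(x,\mathbf y)$. The contact condition then gives
$u=H(x,\mathbf y,\tilde u)$.

If $H_{\tilde u\tilde u}\neq0$, the term $Au_{xxx}$ produces products of a
third and a first derivative of $\tilde u$. No other term produces them, and
$\tilde E$ contains none. Thus every contact transformation within the class
\eqref{class} has the form \eqref{group}.

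\subsection{The spectral field as a complete invariant}

Now let both equations be normal forms. Comparing the terms of weight five
gives $\rho=X_x$, $YX=0$, and equal values of $\varepsilon$. The last fact
separates \eqref{I} from \eqref{II}.

For two equations \eqref{I}, the coefficient of
$\tilde u\,Y\tilde u_{\tilde x}$ gives $X_{xx}=0$. The coefficient of
$Y\tilde u$ then gives $k_{xx}=0$. Hence
\[
 \tilde x=rx+s,\qquad u=r\tilde u+\kappa x+k_0,\qquad Yr=Ys=0,
\]
where $r,s,\kappa,k_0$ depend on $\mathbf y$. With $\zeta=Tr+2rY\kappa$,
substitution yields
\begin{align*}
 r^{-4}E={}&r^{-2}(T+4\kappa Y)\tilde u_{\tilde x}+\Omega(Y)[\tilde u]
 -r^{-4}(m-T\kappa-4\kappa Y\kappa)\\
 &+r^{-2}(x\zeta+Ts+2rYk_0)\tilde u_{\tilde x\tilde x}
 +2r^{-3}\zeta\,\tilde u_{\tilde x}.
\end{align*}
The second line must vanish. When $\zeta=0$, the choice $s=k_0=0$ achieves
this. The two equations are therefore equivalent exactly when, after a change
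of $\mathbf y$, there are functions $\nu\neq0$, $r\neq0$, and $\kappa$ of
$\mathbf y$ such that
\begin{equation}\label{law}
\begin{gathered}
 Yr=0,\qquad Tr+2rY\kappa=0,\\
 (\tilde T,\tilde Y,\tilde m)=\nu\bigl(r^{-2}(T+4\kappa Y),\;Y,\;
 r^{-4}(m-T\kappa-4\kappa Y\kappa)\bigr).
\end{gathered}
\end{equation}

On the other hand, for arbitrary $r\neq0$ and $\kappa$, the substitution
$\lambda=r^2\tilde\lambda+\kappa$ gives
\[
 r^2\,\mathcal D\tilde\lambda=m-T\kappa-4\kappa Y\kappa
 -2r(\zeta+4\kappa Yr)\tilde\lambda-8r^3(Yr)\tilde\lambda^2 .
\]
Thus \eqref{law} is precisely the statement
$\tilde{\mathcal D}=\nu r^{-2}\mathcal D$. This proves Theorem~B.

\subsection{The number of spectator coordinates}

Near a generic point, the Frobenius theorem provides exactly $n-\varrho$
independent common first integrals of $T$ and $Y$. Taken as coordinates, they
are spectators of \eqref{I}. The essential dimension is therefore at most
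$1+\varrho$.

Conversely, suppose that some contact transformation produces an equation,
not necessarily of the form \eqref{class}, with $j$ spectators. Its
linearization commutes with multiplication by each of them. By \eqref{lin},
there are $j$ functionally independent functions $z(x,\mathbf y)$ that commute
with
\[
 \ell=Y\partial_x^3+T\partial_x+4u_xY\partial_x+2(Yu)\partial_x^2
 +4(Yu_x)\partial_x+2u_{xx}Y .
\]
The third-order part of $[\ell,z]$ is
$(Yz)\partial_x^3+3z_xY\partial_x^2$, so $z_x=Yz=0$. Then
$[\ell,z]=(Tz)\partial_x$, so $Tz=0$. Hence $j\leq n-\varrho$.

For \eqref{II}, the same argument gives $z_x=z_y=Zz=0$, and the distribution
spanned by $\partial_y$ and $Z$ is involutive. This proves Theorem~C.

\section{Consequences for equivalence, dimension, and solutions}
\label{sec:cons}

\subsection{Criterion for equivalence to the classical CBS equation}
\label{sec:criterion}

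By \eqref{law}, equivalences preserve the direction of $Y$ and the span of $T$
and $Y$. An equation \eqref{I} can therefore be equivalent to \eqref{CBS}, with
spectators, only if $T$ and $Y$ are independent and $[T,Y]$ lies in their span.
Assume this, and choose coordinates $(t,y,\mathbf z)$ with
$T\mathbf z=Y\mathbf z=0$ and $Yt=0$.

The slope $\dot y=(Ty+4\lambda Yy)/Tt$ is an affine function of $\lambda$.
With $\dot y$ in place of $\lambda$, the field $\mathcal D/Tt$ is the vector
field of an ordinary differential equation
\begin{equation}\label{ode}
 \ddot y=\omega_2\dot y^2+\omega_1\dot y+\omega_0,\qquad
 \omega_i=\omega_i(t,y,\mathbf z).
\end{equation}
The maps of Theorem~B are exactly the prolongations of transformations
$\tilde{\mathbf z}(\mathbf z)$, $\tilde t(t,\mathbf z)$,
$\tilde y(t,y,\mathbf z)$ relating two such equations. For \eqref{CBS},
equation \eqref{ode} is $\ddot y=0$. (Second-order equations also enter the Lax
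pairs of anti-self-dual structures with a null symmetry in this way
\cite{DW}.)

Dividing \eqref{I} by $Tt$ and changing $y$, we bring it to the form
\begin{equation}\label{three}
 u_{xt}+\tau u_{xy}+u_{xxxy}+4u_xu_{xy}+2u_yu_{xx}=m,
\end{equation}
with $\tau$ and $m$ depending on $(t,y,\mathbf z)$. Then \eqref{ode} reads
$\ddot y=\tau_y\dot y+\tau_t+4m$.

The pullback of the equation $\ddot{\tilde y}=0$ has
$\omega_2=-\tilde y_{yy}/\tilde y_y$. If $\omega_2=0$, then $\tilde y$ is
affine in $y$ and the pullback is a linear, possibly inhomogeneous, equation.
Conversely, a linear equation with general solution
$\chi_0+C_1\chi_1+C_2\chi_2$, $\chi_1\neq0$, is trivialized by
$\tilde t=\chi_2/\chi_1$, $\tilde y=(y-\chi_0)/\chi_1$. Thus
\emph{\eqref{three} is contact-equivalent to the classical CBS equation if and
only if}
\begin{equation}\label{flat}
 \tau_{yy}=m_{yy}=0 .
\end{equation}
The families of \cite{KT} contain \eqref{three} with arbitrary $\tau(t,y)$ and
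$m(t,y)$. The reduction to \eqref{CBS} found there for a subfamily therefore
does not extend to the whole families.

\subsection{Constant coefficients and the three extended models}

Suppose that \eqref{class} has constant coefficients and passes the test with
$\varepsilon=2$. The form \eqref{I} is covariant under changes of $\mathbf y$,
so we can keep the original transverse coordinates. Translations of
$\mathbf y$ are then induced by symmetries of \eqref{I}.

By \eqref{law}, the direction of $Y$ and the span of $T,Y$ are
translation-invariant. The span is therefore involutive, and $\varrho\leq2$.
If $\varrho=2$, choose $(t,y,\mathbf z)$ linear in $\mathbf y$. Equation
\eqref{ode} is translation-invariant, so the $\omega_i$ are constants. It is
linear if $\omega_2=0$, and otherwise it becomes linear in the variable
$e^{-\omega_2y}$. By Section~\ref{sec:criterion}, the original equation is
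equivalent to \eqref{CBS}.

Thus, \emph{a constant-coefficient equation \eqref{class} that passes the test
either has essential dimension two, or is locally point-equivalent to the
classical CBS or BLMP equation with spectators.}

For the three models of \cite{WAE}, with the parameters denoted as in
\cite{Singh}, a shift of $u$ removes $\beta u_{xx}$. This leaves \eqref{I} with
$m=0$ and with $(Y,T)$ equal, respectively, to
\[
 (\partial_y,\ \partial_t+\alpha\partial_y),\qquad
 (\partial_t,\ \partial_t+\alpha\partial_y),\qquad
 (\partial_y+\partial_t,\ \partial_t+\alpha\partial_y+\gamma\partial_z).
\]
The two fields are always independent in the first model. They are independent
in the second when $\alpha\neq0$, and in the third when
$(1-\alpha,\gamma)\neq(0,0)$. This recovers the sufficient conditions of
\cite{Singh} and shows that they are also necessary, even for contact
equivalence.

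\subsection{Equations without spectator coordinates}

The bound of three variables fails as soon as the coefficients depend on time.
Consider
\begin{equation}\label{many}
 u_{xt}+\sum_{j=1}^{d}c_j(t)
 \bigl(u_{xxxy_j}+4u_xu_{xy_j}+2u_{y_j}u_{xx}\bigr)=0,
\end{equation}
where the $c_j$ do not vanish simultaneously. This is \eqref{I} with
$T=\partial_t$ and $Y=\sum_jc_j\partial_{y_j}$, so it passes the test. The
nonzero iterated brackets are, up to sign, the fields
$\sum_jc_j^{(i)}\partial_{y_j}$. By Theorem~C and the Wronskian criterion, the
essential dimension of \eqref{many} is
\[
 2+\dim\operatorname{span}_{\mathbb C}\{c_1,\dots,c_d\}.
\]
For $c_j=t^{j-1}$, no contact transformation turns any of the $d+2$ variables
into a spectator. In particular, $d=2$ gives a four-variable coupling of the
kind that the third model of \cite{WAE} lacks.

\subsection{Lax pair and multi-wave solutions}

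The known integrability structures of CBS hold for noncommuting $T$ and $Y$.
We record this for completeness. The system
\[
 \psi_{xx}=(\lambda-u_x)\psi,\qquad
 \mathcal D\psi=-2(Yu)\psi_x+(Yu_x)\psi
\]
has the compatibility condition
$\mathcal D(\lambda-u_x)=Yu_{xxx}-4(\lambda-u_x)Yu_x+2u_{xx}Yu$, which is
\eqref{I}.

For constants $k_i$ with $k_i+k_j\neq0$, put
\[
 u=2\partial_x\ln\sum_{\mathcal I\subseteq\{1,\dots,N\}}\
 \prod_{\substack{i,j\in\mathcal I\\ i<j}}
 \Bigl(\frac{k_i-k_j}{k_i+k_j}\Bigr)^{2}
 \prod_{i\in\mathcal I}e^{k_ix+\vartheta_i(\mathbf y)} .
\]
By \cite[Eqs.~(11), (14), (15), and Sec.~3]{YTSF}, this solves \eqref{CBS} when
$\vartheta_i=l_i(y-k_i^2t)+\vartheta_i^0$, for arbitrary constants $l_i$ and
$\vartheta_i^0$. For general phases, the left side of \eqref{I} equals
$\sum_i(\mathcal A_iT\vartheta_i+\mathcal B_iY\vartheta_i)$, where
$\mathcal A_i$ and $\mathcal B_i$ depend only on $x$ and the values of the
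phases. The cited result says that $\mathcal B_i=k_i^2\mathcal A_i$.

Hence $u$ solves \eqref{I} with $m=0$ whenever $(T+k_i^2Y)\vartheta_i=0$ for
all $i$. For \eqref{many} with $c_j=t^{j-1}$, each phase $\vartheta_i$ is an
arbitrary function of the $d$ quantities $y_j-k_i^2t^j/j$.

\section{Conclusion}

Within the class \eqref{class}, the Painlev\'e test admits only the normal
forms \eqref{I} and \eqref{II}. No added term of weight at most four, and no
choice of analytic coefficients, leads outside this list. The spectral field
decides contact equivalence among the equations \eqref{I}, and the brackets of
$T$ and $Y$ determine how many variables are essential. The collapse to at most
three variables found in \cite{Singh} thus holds for every constant-coefficient
equation in the class that passes the test. It can fail in every higher
dimension when the coefficients vary.

These statements are local, and the test concerns formal Laurent expansions at
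noncharacteristic hypersurfaces. They do not cover dominant parts of
Kadomtsev--Petviashvili type, where $A$ is parallel to $\partial_x$, or
extensions containing nonlocal terms or additional terms of weight five or
more.

\end{document}
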